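\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\wt}{\widetilde}

\title{Finitely Many X-Rays: Stability and Minimax Recovery\\ of Planar Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
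We ask how stably a planar convex body is determined by its X-rays in a fixed set of $m\ge4$ directions. Gardner and McMullen characterized uniqueness in 1980, and a quantitative form of their theorem has remained open. For every set of directions, we determine the inverse modulus over convex subsets of the unit disc up to a squared logarithmic factor. Pairs of affinely regular polygons are extremal to this accuracy. H\"older stability holds if and only if the directions satisfy a Diophantine condition. Almost every set of four directions admits every exponent below $1/3$, and for almost every set of seven or more directions the modulus has exact order $\sqrt\epsilon$. For rational directions that give uniqueness, it is $O(\log^{-2}(1/\epsilon))$. Finally, with $N$ chord lengths per direction and a fixed noise level, the minimax risk decays polynomially exactly for Diophantine directions. Its order is $N^{-1/4}$ for almost every set of seven or more.
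\end{abstract}

\section{Introduction}\label{sec:intro}
In tomography with few views, an unknown object is integrated along lines from finitely many parallel families. Such data never identify a general density, although they may identify an object that obeys a shape constraint. Identification is of use for inexact data only when it comes with a rate. This paper determines the rate when the constraint is convexity.

The X-ray of a planar convex body in a given direction records the lengths of all its chords in that direction. Hammer \cite{hammer} asked how many X-rays determine the body. Gardner and McMullen \cite{gm} proved that a finite set of directions determines all convex bodies unless a linear map sends it into the directions of the diagonals of a regular polygon. In particular, four suitable directions suffice. The stability problem \cite[Problem~1.5]{gardner} asks how far apart two bodies can be when their X-rays differ by at most $\epsilon$. To our knowledge, no explicit bound that tends to zero with $\epsilon$ and covers all convex bodies in a disc was known for any fixed finite set of directions.

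Let $\omega(\epsilon)$ be the largest area of the symmetric difference of two convex bodies in the unit disc whose cumulative X-rays differ by at most $\epsilon$. The first main result, Theorem~\ref{thm:modulus}, states that for every set of at least four directions,
\[
 c\,\Omega(\epsilon)\le\omega(\epsilon)\le C\,\Omega(\epsilon)\log^2(1/\epsilon).
\]
Here $\Omega$ is the explicit function \eqref{eq:Omega}. It involves no convex bodies, and records how closely a linear map can bring the directions to multiples of $\pi/n$. It therefore gives the best H\"older exponent of each set of directions.

The second main result identifies the stable sets. By Theorem~\ref{thm:holder}, a H\"older estimate holds exactly when the directions stay at a polynomial distance, in terms of $n$, from those of all affinely regular $n$-gons. Almost every set has this property. For seven or more directions, $\omega(\epsilon)\asymp\sqrt\epsilon$ almost everywhere. In contrast, among the sets that give uniqueness the modulus can decay arbitrarily slowly.

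The third main result concerns noisy chord lengths. Theorem~\ref{thm:risk} shows that the same Diophantine condition decides whether a polynomial rate of estimation exists. With $N$ lines per direction and noise level $\varsigma\in[N^{-1/2},1]$, the minimax risk has order $(\varsigma^2/N)^{1/4}$ for almost every set of at least seven directions.

\subsection{Related Literature}
\par\noindent\textbf{Uniqueness.} The proof in \cite{gm} pairs the components of the symmetric difference of two bodies with equal X-rays. Their centroids form a polygon, which repeated passage to midpoints turns into an affinely regular one. We keep this outline. It does not survive perturbation as it stands, because an arbitrarily small error can create, destroy or merge components. Gardner and Gritzmann \cite{gg} proved uniqueness for certain sets of four rational directions and for all sets of seven.

\par\noindent\textbf{Stability and reconstruction.} Vol\v ci\v c \cite{volcic} proved continuity of the inverse map, without a modulus. The estimates of \cite{longinetti,dlpv} for bodies with the same X-rays improve as the number of directions grows, whereas that number is fixed here. Gardner and Kiderlen \cite{gk} constructed a strongly consistent estimator from noisy X-rays in four directions. Rates are known for support functions and brightness functions \cite{gkm}, where stability estimates were available. Wang \cite{wang} takes Gardner's problem as motivation for bounds on recovery from width measurements.

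\par\noindent\textbf{Moduli for directional data.} Our framing in terms of an inverse modulus follows the analysis of restricted basket directions by Lim and Zhang \cite{lz}. They bound an inverse modulus by replicating moments with ridge functions in the observed directions, at a cost equal to the data error times the size of the replicating weights. A priori regularity disposes of the fine scales, oscillating alternatives show sharpness, and the modulus is then converted into a risk bound. With $m$ directions, global moments can be replicated only up to degree $m-1$. We replicate local moments instead. By convexity, a strip in an observed direction meets the boundary in just two arcs, so the mass and first moment of the strip compare two separate pieces of the symmetric difference. The main new step, Lemma~\ref{lem:cuts}, chooses pieces that work for all directions at once.

\par\noindent\textbf{Other ingredients.} Replacing the midpoint iteration by the first Fourier coefficient of a polygon is classical \cite{schoenberg}. The removal and matching of oscillations in Lemmas~\ref{lem:legs} and~\ref{lem:match} are one-dimensional forms of persistence simplification and its stability \cite{elz,ceh}. Lemma~\ref{lem:cube} is the familiar affine arc-length bound. We prove each in the form needed.

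\par\noindent\textbf{Organization.} Section~\ref{sec:model} fixes notation. Section~\ref{sec:geometry} states the two-sided modulus bound, Section~\ref{sec:holder} evaluates it, and Section~\ref{sec:noise} treats noisy data. Section~\ref{sec:conclusion} lists what remains open. Proofs are in the Appendix.

\section{Observation Model and Identification}\label{sec:model}
\subsection{X-Rays and the Inverse Modulus}
Let $\K$ be the class of convex bodies in the closed unit disc, and write $|K|$ for area. Fix $m\ge4$ and pairwise nonparallel unit vectors $V=(v_1,\ldots,v_m)$, the normals of the X-ray directions. Put $\ell_j(x)=v_j\cdot x$, and let $X_jK(s)$ be the length of $K\cap\{\ell_j=s\}$. Define
\[
 D(K,L)=\max_j\sup_s\Big|\int_{-1}^s(X_jK-X_jL)\Big|,\qquad
 \omega(\epsilon)=\sup\{|K\sd L|:K,L\in\K,\ D(K,L)\le\epsilon\}.
\]
Constants $c,C>0$ may depend on $V$ and on any stated exponents. We write $\Lambda=\log(1/\epsilon)$.

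An X-ray is unimodal and bounded by $2$. Hence $h_j=X_jK-X_jL$ has total variation at most $8$, and integration by parts gives
\begin{equation}\label{eq:norms}
 D(K,L)\le\max_j\|h_j\|_{L^1},\qquad \|h_j\|_{L^2}^2\le8D(K,L).
\end{equation}
Our upper bounds therefore apply to data errors in every $L^p$ norm, and the existence of a H\"older estimate is the same property for $D$ and for $L^p$, $1\le p<\infty$. They also control the Hausdorff distance $d_H$. If $x\in K$ has distance $d$ from $L$, then $x+\frac d2(K-x)$ misses the interior of $L$. Thus $d_H(K,L)^2\min(|K|,|L|)\le4|K\sd L|$.

\subsection{Regular and Diophantine Directions}
We identify $\R^2$ with $\mathbb C$ and take arguments modulo $\pi$.

\begin{definition}
For $n\ge m$, a tuple $V'$ is \emph{$n$-regular} if there are an invertible real-linear map $T$ and integers $k_j$, distinct modulo $n$, with $\arg Tv_j'=\pi k_j/n$ for all $j$. Put
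\[
 \psi(n)=\inf_{V'\ n\text{-regular}}\ \max_j\angle(\R v_j,\R v_j'),\qquad
 \kappa(V)=\inf\{\kappa>0:\inf_nn^\kappa\psi(n)>0\}.
\]
We call $V$ \emph{Diophantine} if $\kappa(V)<\infty$.
\end{definition}

The theorem of \cite{gm} says that $V$ determines all convex bodies if and only if it is not $n$-regular for any $n$. We call such tuples \emph{determining}. For $m=4$, the Diophantine condition asks that the cross ratio of $V$ differ by at least $cn^{-\kappa}$ from every cross ratio of four distinct $n$th roots of unity.

\section{Geometry of the X-Ray Operator}\label{sec:geometry}
Which pairs of bodies are hardest to distinguish? Two interlaced regular $n$-gons have equal X-rays in $n$ equally spaced directions, and nearly equal X-rays in nearby ones. For an invertible linear map $T$, put $d_n(T)=\max_j|\sin(n\arg Tv_j)|$, and define
\begin{equation}\label{eq:Omega}
 \Omega(\epsilon)=\sup\Big\{\frac{|\det T|}{n^2}:\ n\ge3,\ \|T\|\le1,\ |\det T|\,d_n(T)\le n^3\epsilon\Big\}.
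\end{equation}

\begin{lemma}[Polygon pairs]\label{lem:polygons}
We have $\Omega(\lambda\epsilon)\le\lambda\Omega(\epsilon)$ for $\lambda\ge1$ and $\epsilon>0$. For $0<\epsilon\le1$, also $\Omega(\epsilon)\ge c\sqrt\epsilon$ and $\omega(\epsilon)\ge c\,\Omega(\epsilon)$.
\end{lemma}

Other convex bodies can be worse by at most a squared logarithm.

\begin{theorem}[Inverse modulus]\label{thm:modulus}
For every $V$ and $0<\epsilon\le1/2$,
\[
 c\,\Omega(\epsilon)\le\omega(\epsilon)\le C\,\Omega(\epsilon)\log^2(1/\epsilon).
\]
\end{theorem}

All our upper bounds come from the next proposition. Its function $\mathsf N(y)$ counts the pieces of $K\sd L$ whose signed area exceeds $2y$ in absolute value.

\begin{proposition}[Thinness or near regularity]\label{prop:main}
There are $\epsilon_0>0$ and $C_1\ge1$ with the following property. Let $K,L\in\K$ and $0<\epsilon\le\epsilon_0$ satisfy $D(K,L)\le\epsilon$. Then there is a nonincreasing integer-valued function $\mathsf N\ge0$ with
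\begin{equation}\label{eq:layer}
 |K\sd L|\le C\sqrt\epsilon+2\int_{C_1\epsilon^{3/4}}^\pi\mathsf N(y)\dd y.
\end{equation}
For each $y$ in this range with $\mathsf N(y)>0$, some integer $n\ge\mathsf N(y)/2$ satisfies $n^3y\le C$ and one of the following.
\begin{enumerate}[label=(\alph*)]
\item $n^4y^2\le C\epsilon$.
\item There are a linear map $T$ with $\|T\|=1$ and integers $k_j$, distinct modulo $n$, such that
\[
 n|\det T|\ge c\max(1,n^4y),\qquad
 \Big|\arg Tv_j-\frac{\pi k_j}n\Big|\le\frac{C\epsilon\Lambda}{ny}\quad(1\le j\le m).
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof sketch]
Go around the two boundaries and accumulate the signed area between them. Each X-ray says that the resulting periodic function is even up to $\epsilon$ after a monotone change of variable. Its $2n$ long rises and falls are therefore paired by a reflection $i\mapsto2k_j-1-i$. If two directions have nearby reflections, a first moment shows that the pieces lie in a thin strip. This gives (a) when the reflections coincide, and the determinant bound otherwise. The endpoints of the pieces are unstable, so we choose them at random on logarithmically many scales. The averaged centroids are then nearly aligned in every direction, and their first Fourier coefficient defines $T$. Appendix~\ref{app:geometry} contains the complete argument.
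\end{proof}

\section{H\"older Stability and the Arithmetic of the Directions}\label{sec:holder}
\subsection{A Criterion for H\"older Stability}
Call $\beta>0$ a \emph{stability exponent} if $\omega(\epsilon)\le C\epsilon^\beta$ for all $\epsilon>0$.

\begin{theorem}[H\"older criterion]\label{thm:holder}
A stability exponent exists if and only if $V$ is Diophantine. More precisely:
\begin{enumerate}[label=(\roman*)]
\item If $\kappa(V)<2$, then $\omega(\epsilon)\asymp\sqrt\epsilon$ for $0<\epsilon\le1$.
\item If $2\le\kappa(V)<\infty$, every $\beta<2/(\kappa(V)+2)$ is a stability exponent.
\item Every stability exponent satisfies $\beta\le\min\{1/2,\,3/(\kappa(V)+2)\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Almost every set of directions]\label{cor:ae}
For Lebesgue almost every $V$, we have $\kappa(V)\le m/(m-3)$. Hence all exponents below $1/3$, $4/9$ and $1/2$ are stability exponents when $m=4$, $5$ and $6$, respectively, and $\omega(\epsilon)\asymp\sqrt\epsilon$ when $m\ge7$.
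\end{corollary}

\subsection{General Determining Sets}
Without a Diophantine condition, the rate depends on the first regular polygon that comes close to $V$.

\begin{theorem}[Slow moduli]\label{thm:slow}
Let $n_\epsilon=\min\{n\ge m:\psi(n)\le\epsilon^{1/5}\}$ for $0<\epsilon\le1/2$.
\begin{enumerate}[label=(\roman*)]
\item For every $V$, we have $\omega(\epsilon)\le C(\sqrt\epsilon+n_\epsilon^{-2})$.
\item If $V$ is determining and has algebraic slopes, then $\omega(\epsilon)\le C\log^{-2}(1/\epsilon)$.
\item If $\varphi>0$ and $\varphi(\epsilon)\to0$ as $\epsilon\downarrow0$, then $\limsup_{\epsilon\downarrow0}\omega(\epsilon)/\varphi(\epsilon)=\infty$ for a residual set of determining tuples.
\end{enumerate}
\end{theorem}

For determining tuples $n_\epsilon\to\infty$, so (i) is a quantitative form of the uniqueness and continuity theorems of \cite{gm,volcic}. Part (ii) applies to all the rational sets of \cite{gg}.

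\section{Minimax Recovery from Noisy X-Rays}\label{sec:noise}
Let $N\ge16$, $0\le\varsigma\le1$ and $s_i=-1+2i/N$. We observe
\[
 Y_{ij}=X_jK(s_i)+\varsigma\xi_{ij},\qquad1\le i\le N,\quad1\le j\le m,
\]
with independent standard normal $\xi_{ij}$. Put
$\mathfrak R_N(\varsigma)=\inf_{\widehat K}\sup_{K\in\K}\E|\widehat K\sd K|$
and $\epsilon_N=N^{-1}+\varsigma N^{-1/2}$.

\begin{theorem}[Minimax risk]\label{thm:risk}
For every $V$,
\[
 c\,\omega(c\varsigma^2/N)\le\mathfrak R_N(\varsigma)\le C\,\Omega(\epsilon_N)\log^2(1/\epsilon_N).
\]
Thus, for fixed $\varsigma>0$, the risk is bounded by a negative power of $N$ if and only if $V$ is Diophantine. If $\kappa(V)<2$, and in particular for almost every $V$ with $m\ge7$, then
\[
 \mathfrak R_N(\varsigma)\asymp(\varsigma^2/N)^{1/4}\qquad\text{uniformly for }N^{-1/2}\le\varsigma\le1.
\]
\end{theorem}

The estimator fits the cumulative sums of the observations in the uniform norm. It needs neither $\varsigma$ nor $\kappa(V)$. For almost every set of four directions, its risk is $O(N^{-\gamma})$ for every $\gamma<1/6$.

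\section{Conclusion and Open Problems}\label{sec:conclusion}
Up to logarithmic factors, the stability of Hammer's problem is decided by the same polygons that decide uniqueness. Three questions are left open.

\par\medskip\noindent\textbf{Four and five directions.} We do not know whether the exponents $1/3$ and $4/9$ are optimal almost everywhere. By Theorem~\ref{thm:modulus}, this is now a question about the arithmetic function $\Omega$.

\par\medskip\noindent\textbf{Rational directions.} We do not know whether determining rational tuples are Diophantine. A positive answer requires polynomial lower bounds for certain nonzero sums of a bounded number of roots of unity, a problem of the type posed in \cite{myerson}.

\par\medskip\noindent\textbf{Bodies of area bounded below.} The obstruction $\sqrt\epsilon$ comes from thin bodies. If these are excluded, many directions may permit a larger exponent.

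\appendix
\section{Proofs for Section~\ref{sec:geometry}}\label{app:geometry}
\begin{proof}[Proof of Lemma~\ref{lem:polygons}]
Replacing $T$ by $T/\sqrt\lambda$ proves the first assertion. Choose a unit vector $w$ with $w\cdot v_j\ne0$ for all $j$. The map $Tv=w\cdot v+\ii\sqrt\epsilon\,w^\perp\cdot v$ has $|\det T|=\sqrt\epsilon$ and $d_3(T)\le C\sqrt\epsilon$. Hence $\Omega(C\epsilon)\ge\sqrt\epsilon/9$, and the second assertion follows from the first.

Let $\Pi^\pm$ be the regular $n$-gons with vertices $\exp(\ii\pi(2l\pm\frac12)/n)$, $l\in\Z$. Their intersection is a regular $2n$-gon of inradius $\cos(\pi/n)$, so
\[
 |\Pi^+\sd\Pi^-|=2n\cos^2\frac\pi n\Big(\tan\frac\pi n-2\tan\frac\pi{2n}\Big)\ge cn^{-2}.
\]
Reflection in the line of argument $\pi k/n$ exchanges the two polygons. They therefore have equal areas in every half-plane whose normal has this argument. Rotating such a half-plane about the origin through an angle $\phi$ changes its intersection with the annulus $\cos(\pi/n)\le|x|\le1$ by a set of area at most $|\phi|\sin^2(\pi/n)$. Each $\arg Tv_j$ is within $\pi d_n(T)/(2n)$ of a multiple of $\pi/n$, and $v_j\cdot T^*x=Tv_j\cdot x$. Consequently the bodies $T^*\Pi^\pm\in\K$ satisfy
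\[
 D(T^*\Pi^+,T^*\Pi^-)\le C|\det T|\,d_n(T)n^{-3},\qquad|T^*\Pi^+\sd T^*\Pi^-|\ge c|\det T|n^{-2}.
\]
Thus $\omega(\epsilon)\ge c\,\Omega(\epsilon/C)\ge c'\Omega(\epsilon)$.
\end{proof}

The next five subsections prove Proposition~\ref{prop:main}.

\subsection{Lunes and the Area Coordinate}
The areas of $K$ and $L$ differ by at most $\epsilon$. Shrink the larger body to equalize them, approximate both by polygons of equal area inside the open disc, and apply small generic rigid motions. This changes $D(K,L)$ and $|K\sd L|$ by at most $2\epsilon$. After replacing $\epsilon$ by $3\epsilon$, we may assume that $K,L$ are polygons of equal area, that their boundaries meet only in transversal crossings away from the vertices, and that each $\ell_j$ is injective on the crossing points. Put $f=\mathbf1_K-\mathbf1_L$ and $\delta=|K\sd L|$.

Suppose first that there is no crossing. Then $K$ and $L$ are disjoint, and some affine function $\ell$ with unit gradient is positive on $K$ and negative on $L$. It is a bounded linear combination of $1,\ell_1,\ell_2$, so $\int\ell f\le C\epsilon$. Since $\{|\ell|\le u\}$ meets the disc in area at most $4u$, also $\int\ell f\ge c\delta^2$. The proposition then holds with $\mathsf N=0$.

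Otherwise, list the crossing points counterclockwise as $P_0,\ldots,P_{M-1}$, with cyclic indices. They are the vertices of a convex polygon inscribed in both bodies, possibly a segment. The chord $P_lP_{l+1}$ cuts a cap from each body. The two caps are nested, because their arcs do not cross. We call the closure $C_l$ of their difference a \emph{lune}. Up to null sets, the lunes partition $K\sd L$, and $f$ is constant on each.

Lay intervals $I_l$ of length $|C_l|$ end to end on the real line, with period $\delta$, and call their endpoints \emph{nodes}. Let $S$ be a continuous function whose slope on $I_l$ is the value of $f$ on $C_l$. It is $\delta$-periodic, since $|K|=|L|$.

\begin{lemma}[Approximate reflections]\label{lem:coordinate}
For each $j$ there is a continuous nondecreasing $\gamma_j:\R\to\R$ with $\gamma_j(s+4)=\gamma_j(s)+\delta$ and the following properties. The points $\gamma_j(0)$ and $\gamma_j(2)$ are nodes, and
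\begin{equation}\label{eq:even}
 |S(\gamma_j(s))-S(\gamma_j(-s))|\le\epsilon\qquad(s\in\R).
\end{equation}
The $\delta$-periodic function defined almost everywhere by $g_j(\gamma_j(s))=|s|-1$, $|s|\le2$, has the same distribution on $I_l$ as $\ell_j$ has on $C_l$. It increases on $I_l$ if $\ell_j(P_{l+1})>\ell_j(P_l)$, and decreases otherwise.
\end{lemma}

\begin{proof}
Relabel so that $\ell_j(P_l)$ is least at $l=0$ and greatest at $l=b$. Sublevel and superlevel sets of a linear function on a convex curve are connected. Hence, for $0\le l<b$, both boundary arcs from $P_l$ to $P_{l+1}$ satisfy $\ell_j\ge\ell_j(P_l)$ unless $l=0$, and $\ell_j\le\ell_j(P_{l+1})$ unless $l=b-1$. A lune lies in the convex hull of its outer arc. Thus $C_0,\ldots,C_{b-1}$ lie in successive nonoverlapping strips, and so do $C_{M-1},\ldots,C_b$.

Let $\theta_0$ be the left endpoint of $I_0$. For $0\le s\le2$, put
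\[
 \gamma_j(s)=\theta_0+\sum_{l<b}|C_l\cap\{\ell_j\le s-1\}|,\qquad
 \gamma_j(-s)=\theta_0-\sum_{l\ge b}|C_l\cap\{\ell_j\le s-1\}|.
\]
By the ordering of the strips, $[\gamma_j(-s),\gamma_j(s)]$ meets $I_l$, modulo $\delta$, in length $|C_l\cap\{\ell_j\le s-1\}|$. This proves the assertions about $g_j$. It also gives $S(\gamma_j(s))-S(\gamma_j(-s))=\int_{\{\ell_j\le s-1\}}f$, and \eqref{eq:even} follows by periodicity.
\end{proof}

\begin{lemma}[Cube roots of areas]\label{lem:cube}
The lunes contained in a convex set $Q$ satisfy $\sum|C_l|^{1/3}\le C|Q|^{1/3}$.
\end{lemma}

\begin{proof}
By symmetry, consider those contained in $K$. They lie in nonoverlapping caps of $K\cap Q$. By John's theorem, an area-preserving affine map makes the perimeter of $K\cap Q$ at most $C|Q|^{1/2}$. A cap whose arc has length $p$ and total turning $\alpha$ has area at most $p^2\alpha$. H\"older's inequality and $\sum\alpha\le2\pi$ finish the proof.
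\end{proof}

In particular, suppose that a period contains $\nu_0$ nonoverlapping intervals between nodes, across each of which $S$ changes by at least $y$. Subadditivity of the cube root gives
\begin{equation}\label{eq:count}
 \nu_0\le C_0y^{-1/3}.
\end{equation}

\subsection{Legs and Their Matching}
Given $t>0$, a \emph{system of legs} for a continuous periodic function $G$ is a periodic division of $\R$ into consecutive compact intervals, alternately rising and falling, with the following properties. On a rising leg, $G$ is least at the left endpoint and greatest at the right endpoint, and $G(s')\ge G(s)-t$ whenever $s\le s'$. On a falling leg, the same holds for $-G$. The \emph{size} of each leg, meaning the oscillation of $G$ on it, exceeds $t+2\epsilon$.

Fix $t_0=C_2\epsilon^{3/4}$ with $C_2$ large in terms of $C_0$. We take $\epsilon_0$ so small that $32\epsilon\le t_0\le1/2$.

\begin{lemma}[Removal of small oscillations]\label{lem:legs}
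Either $\delta\le C\sqrt\epsilon$, or for some $t\in[t_0,2t_0]$ the function $S$ has a system of legs with endpoints at nodes whose sizes, summed over a period, total at least $\delta-C\sqrt\epsilon$.
\end{lemma}

\begin{proof}
Start with the maximal intervals of monotonicity. While there are more than two per period, merge one of least size with its two neighbours, and record its size. When two remain, record their common size. By induction, the recorded numbers $u_1,u_2,\ldots$ are nondecreasing, extreme values are attained at the endpoints of the current intervals, and no movement against the trend of an interval exceeds the last recorded number. A merger lowers the total size by $2u_l$, so $\delta=2\sum u_l$.

When $u_l$ is recorded, all current intervals have size at least $u_l$. Hence \eqref{eq:count} gives $\#\{l:u_l\ge y\}\le C_0y^{-1/3}$, and $\sum_{u_l\le2t_0}u_l\le Ct_0^{2/3}\le C\sqrt\epsilon$. Since $2\epsilon C_0t_0^{-1/3}<t_0$, some $t\in[t_0,2t_0]$ has no $u_l$ in $(t,t+2\epsilon]$. If all $u_l\le t$, the first alternative holds. Otherwise stop just before the first $u_l>t$ is recorded.
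\end{proof}

\begin{lemma}[Matching]\label{lem:match}
Let $G,\wt G$ have systems of legs for the same $t$, and let $\|G-\wt G\|_\infty\le\epsilon$. Each leg of either system overlaps exactly one leg of the same type in the other, and this defines an increasing bijection. If $[s_0,s_1]$ and $[\wt s_0,\wt s_1]$ are matched rising legs, then
\begin{enumerate}[label=(\roman*)]
\item $|G(s_i)-\wt G(\wt s_i)|\le\epsilon$ for $i=0,1$;
\item $G\le G(s_0)+t+2\epsilon$ between $s_0$ and $\wt s_0$, and $G\le G(s_1)$ between $s_1$ and $\wt s_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Across a rising leg of $G$, the function $\wt G$ increases by more than $t$. So this leg is not contained in a falling leg of $\wt G$. For the same reason with the roles exchanged, it contains no such leg. It therefore overlaps exactly one rising leg. The other cases are symmetric. A falling leg of $G$ lies between points of the two consecutive rising legs matched to its neighbours, so it is matched to the falling leg between them. Thus the bijection is increasing.

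It follows that $\wt s_i$ lies in one of the two legs of $G$ that meet at $s_i$, and conversely. Extremality gives (i), the last claim in (ii), and $G(\wt s_0)\le G(s_0)+2\epsilon$. Between $s_0$ and $\wt s_0$ we have $G\le G(\wt s_0)+t$, whichever of the two legs contains $\wt s_0$.
\end{proof}

We may assume the second alternative of Lemma~\ref{lem:legs}. Let $\mathsf N(y)$ count the legs per period of size greater than $2y$. Their total size is $2\int_0^\pi\mathsf N$, so \eqref{eq:count} proves \eqref{eq:layer} with $C_1=20C_2$.

Fix $y\ge20t_0$ with $\mathsf N(y)>0$. By \eqref{eq:count} and the choice of $C_2$, some $y'\in[y,2y]$ is farther than $2\epsilon$ from the size of every leg. Call a leg \emph{long} if its size exceeds $y'$. For each $j$, put
\begin{equation}\label{eq:G}
 G(s)=S(\gamma_j(s)),\qquad\wt G(s)=G(-s).
\end{equation}
Choosing preimages of the endpoints transfers the legs of $S$ to $G$, and reflection transfers them to $\wt G$. By \eqref{eq:even} and Lemma~\ref{lem:match}, we obtain an order-reversing involution of the legs of $S$. It exchanges rising and falling legs. It changes sizes by at most $2\epsilon$, so it preserves the set of long legs.

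The number of long legs per period is therefore even, say $2n$. We have $2n\ge\mathsf N(y)$ and $n^3y\le C$. Number the long legs in order as $J_i$, $i\in\Z$, and let $R_i$ be the union of the lunes belonging to $J_i$. An order-reversing involution of $\Z$ without fixed points has the form $i\mapsto2k-1-i$. Hence there are integers $k_j$ such that
\begin{equation}\label{eq:pairing}
 \text{direction $j$ matches $J_{k_j+i}$ with $J_{k_j-1-i}$ for all $i\in\Z$.}
\end{equation}
Put $\Delta=\min_{j\ne j'}\operatorname{dist}(k_j-k_{j'},n\Z)$.

\subsection{Nearby Reflections Force Thinness}
\begin{lemma}\label{lem:thin}
We have $n^4y\le C(\Delta+\epsilon/y)$.
\end{lemma}

\begin{proof}
\emph{A nearly invariant measure.} For a rising long leg $[\theta_0,\theta_1]$ of size $\mu$, the formula
\[
 W(\theta)=\frac2\mu\Big(\max_{[\theta_0,\theta]}S-S(\theta_0)-\frac\mu2\Big)_+
\]
defines the distribution function of a probability measure on the leg. On a falling long leg, use the mirror image of this construction. The sum $\nu$ of these measures has mass $2n$ per period. On each $I_l$, it has a constant density, at most $2/y$, on an initial or final segment $I_l'$, and it vanishes on the rest.

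Consider two matched rising long legs of the functions \eqref{eq:G}. By Lemma~\ref{lem:match}(ii) and $\mu\ge10t$, both running maxima may be computed over the union of the two legs without changing the distribution functions. These therefore differ by at most $C\epsilon/y$. The same holds for falling legs. The difference vanishes outside the union, and each point lies in a bounded number of such unions. Let $\Theta$ be the primitive of $\nu$ that equals $i$ at the left endpoint of $J_i$. Summing over \eqref{eq:pairing} gives
\begin{equation}\label{eq:Theta}
 |\Theta(\gamma_j(s))+\Theta(\gamma_j(-s))-2k_j|\le C\epsilon/y.
\end{equation}
In particular, $\Theta(\gamma_j(0))$ and $\Theta(\gamma_j(2))$ are within $C\epsilon/y$ of $k_j$ and $k_j+n$.

Let $\chi_j$ equal $1$ where $g_j$ increases and $-1$ where it decreases. All integrals against $\nu$ below are over one period. By \eqref{eq:Theta}, $|\int_{\{g_j\le s\}}\chi_j\dd\nu|\le C\epsilon/y$ for all $s$. Hence
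\begin{equation}\label{eq:odd}
 \Big|\int\chi_j\dd\nu\Big|+\Big|\int\chi_jg_j\dd\nu\Big|\le C\epsilon/y.
\end{equation}
Suppose that directions $1$ and $2$ attain $\Delta$, and write $\Delta'=\Delta+\epsilon/y$. After multiplying $(\ell_2,g_2,\chi_2)$ by $-1$ if necessary,
\begin{equation}\label{eq:disagree}
 \nu\{\chi_1\ne\chi_2\}\le C\Delta'.
\end{equation}

\emph{An upper bound for a first moment.} Let $\Gamma_\pm$ be the set of lunes on which $\chi_1=\chi_2=\pm1$. If $\Gamma_+$ is empty, then $n\le C\Delta'$, and the lemma follows from $n^3y\le C$. Otherwise, $\Gamma_+$ consists of the consecutive lunes whose edge vectors $P_{l+1}-P_l$ lie in the cone $\{\ell_1>0,\ell_2>0\}$. The chord joining the two ends of this chain has its direction in the same cone. Its line is therefore the zero set of
\[
 \ell=b_1\ell_1-b_2\ell_2+b_0,\qquad b_1b_2>0,\quad|\nabla\ell|=1,\quad|b_i|\le C.
\]
The line passes through two crossing points, so we may choose the sign to make $\ell\ge0$ on the lunes of $\Gamma_+$ and $\ell\le0$ on all others. Put $g=b_1g_1-b_2g_2+b_0$.

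For a lune $C_l$ in $\Gamma_\pm$, the functions $g_1,g_2$ are monotone in the same sense on $I_l$. Thus the integrals $\int_{I_l'}g_j$, $j=1,2$, are both maxima or both minima of $\int_E\ell_j$ over sets $E\subset C_l$ of area $|I_l'|$. Take $E$ extremal first for $\ell_1$ and then for $\ell_2$. Since $b_1b_2>0$, the two values of $\int_E\ell$ enclose $\int_{I_l'}g$. One of the two sets, call it $E_l$, therefore satisfies
\[
 \int_{E_l}|\ell|\le\int_{I_l'}\chi_1g.
\]
For the remaining lunes, choose any $E_l\subset C_l$ of area $|I_l'|$. Give $E_l$ the density that $\nu$ has on $I_l'$. This defines probability measures $\lambda_i$ on $R_i$ with densities at most $2/y$. By \eqref{eq:odd} and \eqref{eq:disagree},
\begin{equation}\label{eq:moment}
 \sum_{i=0}^{2n-1}\int|\ell|\dd\lambda_i\le\int\chi_1g\dd\nu+C\nu\{\chi_1\ne\chi_2\}\le C\Delta'.
\end{equation}

\emph{A lower bound.} The strip $\{|\ell|\le u\}$ meets the disc in area at most $4u$. Taking $u=y/16$ shows that each summand in \eqref{eq:moment} is at least $y/32$, which settles the case $n<16$. For $n\ge16$, Lemma~\ref{lem:cube} shows that at most $C(u/y)^{1/3}$ of the $R_i$ lie in the strip. For generic $u$, its two boundary lines meet $\partial K\cup\partial L$ in at most eight points, so they divide at most eight of the $R_i$. Take $u=cn^3y$ with $c$ small and generic. Then at least $n-8$ of the $R_i$ lie outside the strip, and the sum in \eqref{eq:moment} is at least $cn^4y/2$.
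\end{proof}

\subsection{Stable Endpoints}
A centroid is common to all directions only if it is formed from whole lunes. However, the endpoint of a leg can jump between two almost equal peaks. We now replace it by a random point that is stable in mean.

Put $r_h=2^{-h}t$ for $0\le h\le H$, where $16\epsilon\le r_H<32\epsilon$. Then $1\le H\le C\Lambda$. Let $[s_0,s_1]$ be a rising leg of size at least $10t$ for a function $G$, and let $\ba\in\prod_{h=0}^H[0,r_h/2]$. A point $s\ge s_0$ is \emph{$\ba$-admissible} if $G(s)\ge G(s_1)-a_0$ and, for each $1\le h\le H$, there is a \emph{witness} $s'>s$ with
\[
 G\le G(s)+a_h\ \text{ on }[s,s'],\qquad G(s')\le G(s)+a_h-r_h.
\]
The admissible points form a closed set that grows with each $a_h$. It contains $s_1$, because the next leg falls by more than $t$. Let $q(\ba)$ be its least element.

\begin{lemma}[Random endpoints]\label{lem:cuts}
\begin{enumerate}[label=(\roman*)]
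\item We have $G<G(q(\ba))$ on $[s_0,q(\ba))$.
\item If $\ba,\ba'$ differ only in coordinate $h$, the oscillation of $G$ between $q(\ba)$ and $q(\ba')$ is at most $3r_h$.
\item In the setting of Lemma~\ref{lem:match}, let $q,\wt q$ belong to matched rising legs of size at least $10t$. Let the $a_h$ be independent and uniform on $[r_h/8,r_h/4]$. Then $q(\ba),\wt q(\ba)\le s_1\wedge\wt s_1$, and
\[
 \sup_s\E\big|G(s\wedge q(\ba))-\wt G(s\wedge\wt q(\ba))\big|\le C\epsilon\Lambda.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any maximizer of $G$ on $[s_0,q(\ba)]$ is admissible, with the witnesses of $q(\ba)$.

(ii) Suppose $a_h'\le a_h$, so that $s=q(\ba)\le q(\ba')$. The oscillation on $[s,s_1]$ is at most $a_0+t\le3r_1$, which handles $h\le1$. For $h\ge2$, let $s'$ be the first witness of $s$ at level $h-1$, and let $s^*$ maximize $G$ on $[s,s']$. The oscillation on $[s,s']$ is at most $r_{h-1}=2r_h$, so it suffices to show that $s^*$ is $\ba'$-admissible.

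The first condition holds because $G(s^*)\ge G(s)$. The required drops $r_p-a_p$ lie in $[r_p/2,r_p]$ and are nonincreasing in $p$. Hence, for $p\le h-1$, a witness of $s$ at level $p$ lies at or beyond $s'$, and it is also a witness of $s^*$. For $p\ge h$, the point $s'$ is a witness of $s^*$, since $G(s^*)-G(s')\ge r_{h-1}/2\ge r_p$.

(iii) Let $\ba^\pm$ be obtained by adding $\pm2\epsilon$ to every coordinate of $\ba$. These vectors remain in the permitted box. By Lemma~\ref{lem:match}(ii), a point admissible for one function lies beyond both $s_0$ and $\wt s_0$. It is then admissible for the other, with the same witnesses, once all parameters are increased by $2\epsilon$. Therefore
\[
 q(\ba^+)\le\wt q(\ba)\le q(\ba^-),\qquad q(\ba^+)\le q(\ba)\le q(\ba^-).
\]
Together with the symmetric inequalities, this proves the first claim. Applying (i) to $\wt G$ also gives $G(\wt q(\ba))\ge G(q(\ba^+))-2\epsilon$.

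For $s<s_0$ the difference in question is at most $\epsilon$. Fix $s\ge s_0$, and put
\[
 b=\max_{[s_0,s]}G-G(s),\qquad\Psi(\ba)=G(q(\ba))+b\,\mathbf1\{q(\ba)\ge s\}.
\]
By (i), $\Psi$ is nonincreasing in each coordinate. We claim that
\begin{equation}\label{eq:Psi}
 \big|G(s\wedge q(\ba))-G(s\wedge\wt q(\ba))\big|\le2\epsilon+\Psi(\ba^-)-\Psi(\ba^+).
\end{equation}
The left side vanishes if $s\le q(\ba^+)$. Otherwise let $x$ be $q(\ba)$ or $\wt q(\ba)$. Then $G(s\wedge x)\le G(q(\ba^-))$ by (i). If $x<s$, then $G(x)\ge G(q(\ba^+))-2\epsilon$. If $x\ge s$, then $G(s)\ge G(q(\ba^+))-b$ and $q(\ba^-)\ge s$. This proves \eqref{eq:Psi}.

If $q(\ba)<s\le q(\ba')$, then (i) bounds $b$ by the oscillation of $G$ between these two endpoints. By (ii), changing coordinate $h$ alone thus changes $\Psi$ by at most $6r_h$. The laws of $a_h^+$ and $a_h^-$ have total variation distance at most $32\epsilon/r_h$. Replacing one coordinate at a time yields $\E[\Psi(\ba^-)-\Psi(\ba^+)]\le192(H+1)\epsilon$. Combine this with \eqref{eq:Psi} and $\|G-\wt G\|_\infty\le\epsilon$.
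\end{proof}

\subsection{The Polygon of Centroids}
On each rising long leg of $S$, use $q(\ba)$ as a right endpoint, with $\ba$ random as above. Define a left endpoint by the same rule applied to $-S(-\,\cdot)$. On falling long legs, apply both rules to $-S$. These rules commute with reflection and with the changes of variable $\gamma_j$.

Move both endpoints outward to the nearest nodes. By Lemma~\ref{lem:cuts}(i), $S$ follows the trend of the leg during this move. By admissibility at level $H$, it changes by at most $32\epsilon$. The result is a random interval $B_i=[\theta^-,\theta^+]\subset J_i$ between nodes. On it, $S$ stays between its endpoint values, which differ by at least $y/2$. Put
\[
 U_i(\theta)=\frac{S((\theta\vee\theta^-)\wedge\theta^+)-S(\theta^-)}{S(\theta^+)-S(\theta^-)}\in[0,1],\qquad
 c_i=\E\,\frac{\sum_{I_l\subset B_i}\int_{C_l}xf(x)\dd x}{S(\theta^+)-S(\theta^-)}.
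\]
The point $c_i\in\R^2$ does not depend on a direction, and $\ell_j(c_i)=\E\int g_j\dd U_i$ by Lemma~\ref{lem:coordinate}.

\begin{lemma}[Aligned centroids]\label{lem:aligned}
Fix $j$, and write $k=k_j$. For $0\le i<n$, put $x_i=\ell_j(c_{k+i})$ and $x_i'=\ell_j(c_{k-1-i})$. Let $w_i,w_i'$ be the lengths of the intervals $\ell_j(R_{k+i})$ and $\ell_j(R_{k-1-i})$. Then $(x_i)$ and $(x_i')$ are nondecreasing, and
\begin{gather}
 w_i\le x_{i+1}-x_{i-1},\qquad w_i'\le x_{i+1}'-x_{i-1}'\qquad(1\le i\le n-2),\label{eq:widths}\\
 |x_i-x_i'|\le\eta\,(w_i+w_i')\qquad(0\le i<n),\qquad\text{where }\eta=C\epsilon\Lambda/y.\label{eq:aligned}
\end{gather}
\end{lemma}

\begin{proof}
For $0\le i<n$, the leg $J_{k+i}$ comes after $J_{k-1-i}$ and before $J_{k-1-i+2n}$. The corresponding matched legs of the functions \eqref{eq:G} therefore have left endpoints with sum at least $0$ and right endpoints with sum at most $4$. Their intersection lies in $[0,2]$. By Lemma~\ref{lem:cuts}(iii) and its mirror image, it contains the random endpoints of both legs. Since $\gamma_j(0)$ and $\gamma_j(\pm2)$ are nodes,
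\[
 B_{k+i}\subset[\gamma_j(0),\gamma_j(2)],\qquad B_{k-1-i}\subset[\gamma_j(-2),\gamma_j(0)].
\]
Put $u(s)=\E U_{k+i}(\gamma_j(s))$ and $\wt u(s)=1-\E U_{k-1-i}(\gamma_j(-s))$. Integration by parts gives
\[
 x_i=1-\int_0^2u,\qquad x_i'=1-\int_0^2\wt u.
\]
The same formula before taking expectations, with $0\le U_p\le1$, shows that $\int g_j\dd U_p$ lies in the closed range of $g_j$ on $B_p$ for every $p$. Monotonicity of $g_j$ on each half-period now gives the monotonicity of both sequences and \eqref{eq:widths}.

For $\theta^-\le\theta^+$, we have $S((\theta\vee\theta^-)\wedge\theta^+)=S(\theta\wedge\theta^+)+S(\theta\vee\theta^-)-S(\theta)$. Thus Lemma~\ref{lem:cuts}(iii), applied at both ends, shows that the numerators of the two matched profiles differ by at most $C\epsilon\Lambda$ in mean, and so do their denominators. Hence $\|u-\wt u\|_\infty\le\eta$. For small $\epsilon_0$, we have $\eta\le C\epsilon^{1/4}\Lambda<1$. The function $u$ equals $0$ below and $1$ above the interval $1+\ell_j(R_{k+i})$, and likewise for $\wt u$ and $1+\ell_j(R_{k-1-i})$. These intervals must then meet, and $u-\wt u$ vanishes outside their union. This proves \eqref{eq:aligned}.
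\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:main}]
If $\Delta=0$, Lemma~\ref{lem:thin} gives (a). Suppose $\Delta\ge1$. Then the $k_j$ are distinct modulo $n$, and Lemma~\ref{lem:thin} gives $\Delta\ge c\max(1,n^4y)$. Put
\[
 \alpha_i=\frac{\pi(i+\frac12)}n,\qquad z=\frac1n\sum_{i=0}^{2n-1}e^{\ii\alpha_i}c_i\in\mathbb C^2.
\]
In the notation of Lemma~\ref{lem:aligned},
\begin{equation}\label{eq:fourier}
 e^{-\ii\pi k_j/n}\,v_j\cdot z=\frac1n\sum_{i=0}^{n-1}(x_i+x_i')\cos\alpha_i+\frac\ii n\sum_{i=0}^{n-1}(x_i-x_i')\sin\alpha_i.
\end{equation}
Summation by parts gives
\[
 -\frac1n\sum_{i=0}^{n-1}x_i\cos\alpha_i=\frac1{2n\sin(\pi/2n)}\sum_{i=1}^{n-1}(x_i-x_{i-1})\sin\frac{\pi i}n,
\]
and the same identity holds for $x_i'$. All terms on the right are nonnegative. For $1\le i\le n-2$, $\sin\alpha_i$ is at most twice each of $\sin(\pi i/n)$ and $\sin(\pi(i+1)/n)$. The real part of \eqref{eq:fourier} and \eqref{eq:widths} therefore give
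\begin{equation}\label{eq:interior}
 \sum_{i=1}^{n-2}(w_i+w_i')\sin\alpha_i\le C|z|.
\end{equation}
A leg $J_p$ is missing from this sum only when $k_j\equiv p$ or $p+1$ modulo $n$. There are at least four distinct $k_j$, so each leg appears for at least two directions. Since $\sin\alpha_i\ge1/n$, we obtain $\operatorname{diam}R_p\le Cn|z|$ for every $p$. In particular $z\ne0$. As $\sin\alpha_0=\sin\alpha_{n-1}\le\pi/(2n)$, the bound \eqref{eq:interior} extends to the sum over $0\le i<n$. By \eqref{eq:aligned}, the imaginary part of \eqref{eq:fourier} is at most $C\eta|z|/n$ in absolute value.

Let $T$ be the real-linear map $v\mapsto v\cdot z$, normalized to have norm one. Each $Tv_j$ lies within $C\eta/n$ of the line $e^{\ii\pi k_j/n}\R$. Let $j_0$ minimize $|Tv_j|$. Since any two of the $v_j$ form a basis, $|Tv_j|\ge c$ for $j\ne j_0$. Add a rank-one map of norm at most $C\eta/n$ that places $Tv_{j_0}$ exactly on its line, and normalize again. For $j\ne j_0$, the argument of $Tv_j$ is now within $C\eta/n$ of $\pi k_j/n$. Two such indices $j,j'$ give
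\[
 |\det T|\ge|\det(Tv_j,Tv_{j'})|\ge c\Delta/n,
\]
provided that $\epsilon_0$, and hence $\eta$, is small. Thus $T$ is invertible, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
By Lemma~\ref{lem:polygons}, it remains to prove the upper bound for $\epsilon\le\epsilon_0$. In case (a) of Proposition~\ref{prop:main}, $ny\le C\sqrt\epsilon\le C\Omega(\epsilon)$. In case (b), $n\ge4$, and we may shrink $T$ until $|\det T|=cn^3y$. Since $d_n(T)\le C\epsilon\Lambda/y$, definition \eqref{eq:Omega} gives $cny\le\Omega(C\epsilon\Lambda)\le C\Lambda\Omega(\epsilon)$. In both cases $\mathsf N(y)\le C\Lambda\Omega(\epsilon)/y$. Insert this bound in \eqref{eq:layer}.
\end{proof}

\section{Proofs for Section~\ref{sec:holder}}
If $\|T\|=1$, the action of $T$ on arguments has derivative of absolute value $|\det T|/|Tv|^2$ at the unit vector $v$. This action and its inverse are therefore $|\det T|^{-1}$-Lipschitz. Thus case (b) of Proposition~\ref{prop:main} implies
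\begin{equation}\label{eq:psi}
 \psi(n)\le\frac{C\epsilon\Lambda}{y\max(1,n^4y)}\le C\epsilon^{1/4}\Lambda.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $\kappa(V)<\kappa_1<\kappa$. In case (b), \eqref{eq:psi} gives $n^{4-\kappa_1}y^2\le C\epsilon\Lambda$. It also bounds $n$ below by a multiple of a positive power of $1/\epsilon$, so $\Lambda\le Cn^{\kappa-\kappa_1}$. Hence, in both cases,
\begin{equation}\label{eq:power}
 n^{4-\kappa}y^2\le C\epsilon.
\end{equation}

(i) Take $\kappa<2$. Then $\mathsf N(y)\le C(\epsilon/y^2)^{1/(4-\kappa)}$, and $\mathsf N(y)=0$ for $y>C\sqrt\epsilon$. The integral in \eqref{eq:layer} is at most $C\sqrt\epsilon$. Lemma~\ref{lem:polygons} supplies the lower bound.

(ii) Now $\kappa>2$. From $n^3y\le C$ we get $n\le C(ny)^{-1/2}$. Thus \eqref{eq:power} gives $(ny)^2\le C\epsilon(ny)^{1-\kappa/2}$, that is, $ny\le C\epsilon^{2/(\kappa+2)}$. By \eqref{eq:layer}, $\omega(\epsilon)\le C\Lambda\epsilon^{2/(\kappa+2)}$. Let $\kappa$ decrease to $\kappa(V)$.

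(iii) Lemma~\ref{lem:polygons} gives $\beta\le1/2$. Let $V'$ be $n$-regular, with a corresponding map $T$ of norm one, and suppose its distance from $V$ is at most a small number $\psi'>0$. At least two of the $Tv_j'$ have length at least $c$, and the angle between their lines is at least $\pi/n$. Hence $|\det T|\ge c/n$. Also $d_n(T)\le n\psi'/|\det T|$. By \eqref{eq:Omega} and Lemma~\ref{lem:polygons},
\[
 cn^{-3}\le\Omega(\psi'/n^2)\le C(\psi'/n^2)^\beta.
\]
Therefore $\psi(n)\ge cn^{2-3/\beta}$, and $\kappa(V)\le3/\beta-2$.
\end{proof}

For $4\le j\le m$, let $\rho_j(V)$ be the cross ratio of the lines spanned by $v_1,v_2,v_3,v_j$. The first three angles together with $\rho(V)\in\R^{m-3}$ are smooth coordinates on the space of tuples of distinct lines. Two tuples are linearly equivalent exactly when their vectors $\rho$ agree. For an $n$-regular tuple, the $\rho_j$ are cross ratios of the points $\zeta_j=e^{2\pi\ii k_j/n}$, so $\rho$ takes at most $n^{m-1}$ values.

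\begin{proof}[Proof of Corollary~\ref{cor:ae}]
Within a compact set of tuples, $\{V:\psi(n)<n^{-\kappa}\}$ has measure at most $Cn^{m-1-\kappa(m-3)}$. This is summable when $\kappa>m/(m-3)$. Moreover, almost every $V$ has $\psi(n)>0$ for all $n$. Apply the Borel--Cantelli lemma and Theorem~\ref{thm:holder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
(i) We may take $\epsilon$ small. Values of $y$ in case (a) contribute at most $C\int_0^{C\sqrt\epsilon}(\epsilon/y^2)^{1/4}\dd y\le C\sqrt\epsilon$ to \eqref{eq:layer}. In case (b), \eqref{eq:psi} gives $n\ge n_\epsilon$, and hence $y\le Cn_\epsilon^{-3}$. Since $\mathsf N(y)\le Cy^{-1/3}$, these values contribute at most $Cn_\epsilon^{-2}$.

(ii) For every choice of distinct $n$th roots of unity $\zeta_1,\ldots,\zeta_m$, at least one of the numbers
\[
 \rho_j(V)(\zeta_1-\zeta_j)(\zeta_2-\zeta_3)-(\zeta_1-\zeta_3)(\zeta_2-\zeta_j)
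\]
is nonzero. After multiplication by a fixed integer, it is an algebraic integer of degree at most $Cn$ whose conjugates are bounded by $C$. Its norm is a nonzero integer, so its absolute value is at least $e^{-Cn}$. Thus $\psi(n)\ge e^{-Cn}$ and $n_\epsilon\ge c\Lambda$.

(iii) Regular tuples are dense. For each of them, the proof of Lemma~\ref{lem:polygons} gives two distinct bodies with $D=0$, and the discrepancy of this pair depends continuously on $V$. Hence, for each integer $l\ge1$, the tuples with $\omega(\epsilon)>l\varphi(\epsilon)$ for some $\epsilon<1/l$ contain a dense open set. Intersect over $l$, and remove the meagre set of regular tuples.
\end{proof}

\section{Proofs for Section~\ref{sec:noise}}
\begin{proof}[Proof of Theorem~\ref{thm:risk}]
\emph{Upper bounds.} Put $\widehat F_j(s)=\frac2N\sum_{s_i\le s}Y_{ij}$ and
\[
 \widehat D(L)=\max_j\sup_s\Big|\widehat F_j(s)-\int_{-1}^sX_jL\Big|.
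\]
X-rays have bounded variation, so the Riemann sums have error at most $C/N$. Doob's inequality then gives $\E\widehat D(K)\le C\epsilon_N$. Enumerate a countable family that is dense in $\K$ for the area distance, and let $\widehat K$ be its first member with $\widehat D$ within $1/N$ of the infimum. This estimator is measurable, and $D_*=D(\widehat K,K)\le2\widehat D(K)+1/N$.

Theorem~\ref{thm:modulus}, monotonicity of $\omega$, and Lemma~\ref{lem:polygons} give
\[
 |\widehat K\sd K|\le\omega(D_*)\le C(1+D_*/\epsilon_N)\,\Omega(\epsilon_N)\log^2(1/\epsilon_N).
\]
Taking expectations proves the general upper bound. If $\kappa(V)<2$, Theorem~\ref{thm:holder}(i) and Jensen's inequality give instead the bound $C\sqrt{\epsilon_N}$. For $\varsigma\ge N^{-1/2}$, this is at most $C(\varsigma^2/N)^{1/4}$.

\emph{Lower bounds.} Suppose two bodies satisfy
\begin{equation}\label{eq:lecam}
 \sum_{i,j}\big(X_jK(s_i)-X_jL(s_i)\big)^2\le\varsigma^2.
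\end{equation}
Their observation laws then have total variation distance at most $1/2$, and the triangle inequality gives $\mathfrak R_N(\varsigma)\ge|K\sd L|/4$.

Take any pair with $D(K,L)\le\epsilon$. Shrink both bodies by the factor $1/2$, and translate them by a common vector that is uniform in the disc of radius $1/2$. The projections of this vector have bounded densities. By \eqref{eq:norms}, the left side of \eqref{eq:lecam} has mean at most $CN\epsilon$. For $\epsilon=c\varsigma^2/N$, some translation therefore satisfies \eqref{eq:lecam}. This proves the general lower bound. The criterion for polynomial decay now follows from Theorem~\ref{thm:holder} and Lemma~\ref{lem:polygons}.

Finally, choose a unit vector $w$ with $w\cdot v_j\ne0$ for all $j$, and let $K^\pm$ be the triangles with vertices $-w$, $w$ and $\pm bw^\perp$. For small $b>0$, their X-rays are tent functions with the same support and the same height $b/|w\cdot v_j|$. The two apexes are at most $2b$ apart, so the X-rays differ uniformly by at most $Cb^2$. Thus \eqref{eq:lecam} holds for $b=c(\varsigma^2/N)^{1/4}$, while $|K^+\sd K^-|=2b$.
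\end{proof}

\end{document}
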